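# Burning below the ignition temperature: the high activation energy limit of solid combustion in higher dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Monneau and Weiss proved that in one space dimension the high activation energy limit of solid combustion obeys a hysteresis law: no fuel burns until the limit temperature has reached the ignition value. They left dimensions $n\ge2$ open. We show that the law fails in every dimension $n\ge 2$, on every domain and for every admissible reaction rate, including the Arrhenius rate. In fact, in a sufficiently cold region connected to an expanding hot zone, every burning history is a limit. For $n=1$ and for radial solutions we prove a stronger law under weaker hypotheses.

## 1. Introduction and results

Let $\Omega\subset\mathbb R^n$ be a bounded $C^1$ domain. We study
$$\partial_tu_\varepsilon-\Delta u_\varepsilon=v_\varepsilon k_\varepsilon(u_\varepsilon),\qquad \partial_tv_\varepsilon=-v_\varepsilon k_\varepsilon(u_\varepsilon),\tag{1}$$
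with the homogeneous Neumann condition and initial data $(u^0_\varepsilon,v^0_\varepsilon)$. Here $u_\varepsilon$ is the temperature, $v_\varepsilon$ is the fuel, and the ignition temperature is $0$. We assume:

**(A1)** $k_\varepsilon$ is Borel and $0\le k_\varepsilon(z)\le C_\varepsilon(1+|z|)$. As $\varepsilon\to0$, $k_\varepsilon\to0$ locally uniformly on $(-\infty,0)$ and $k_\varepsilon\to\infty$ locally uniformly on $(0,\infty)$.

**(A2)** $0\le v^0_\varepsilon\le A$ and $v_\varepsilon^0\to v^0$ in $L^1$. The functions $u^0_\varepsilon\ge -M$ are bounded in $L^2$ and converge to $u^0$ in $L^1$.

These conditions follow from the standing assumptions of [MW2, §3], where $k_\varepsilon=g_\varepsilon/\varepsilon$. They cover the Arrhenius rate $k_\varepsilon(z)=\varepsilon^{-1}e^{z/(\varepsilon(1+z))}\mathbf 1_{z>-1}$. We work with global strong solutions, which exist under the assumptions of [MW2]. If they are not unique, any choice is allowed.

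Let $w_\varepsilon=v^0_\varepsilon-v_\varepsilon$ be the burnt fuel. A *limit* is a pair $(u,w)$ such that, along a sequence and on bounded time intervals, $u_\varepsilon\to u$ in $L^1$ and $w_\varepsilon\to w$ weakly-$*$. Every limit satisfies
$$\partial_t(u-w)=\Delta u,\qquad (u-w)|_{t=0}=u^0,\qquad 0\le w\le v^0,\qquad \partial_tw\ge0,\tag{2}$$
with the Neumann condition. The problem is to find the law governing $w$.

### Previous results

Monneau and Weiss proved in every dimension that limits exist, and that $w(t,x)=v^0(x)$ where $\operatorname{ess\,sup}_{(0,t)}u(\cdot,x)>0$; see [MW1] and [MW2, Theorem 4.1]. The other half of the hysteresis law is
$$w(t,x)=0\quad\text{a.e. on }\{\operatorname{ess\,sup}_{(0,t)}u(\cdot,x)<0\}.\tag{HL}$$
They proved (HL) when $\partial_tu_\varepsilon\ge0$. Their main theorem [MW2, Theorem 5.1] gives (HL) when $n=1$, $u^0_\varepsilon\to u^0$ in $C^1$, and $\nabla u^0\neq0$ on $\{u^0=0\}$.

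The obstacle for $n\ge2$ is "peaking": $u_\varepsilon$ might reach the ignition temperature on tiny subsets of $\{u<0\}$. They call deciding whether this happens "the most pressing task". I know of no later progress on this question. Recent work on the supercooled Stefan problem in general dimensions, such as [CKK, CKM], concerns that equation itself rather than limits of (1).

### New results

**Theorem 1.** *Let $n\ge2$ and assume (A1). Let $u^0\in C^\infty(\overline\Omega)$ and $0\le v^0\in C_c(\Omega)$. Let $(u,w)$ be any solution of (2) on $(0,T)\times\Omega$ with the following two properties.*

**(C)** *There is a connected open set $D$, with $\operatorname{supp}v^0\subset D\subset\Omega$, such that $\operatorname{ess\,sup}_{(0,T)\times D}\,(u+v^0/2)<0$.*

**(P)** *There is a segment $\Sigma=[p,q]\subset\Omega\setminus\operatorname{supp}v^0$, with $u^0(p)>0$ and $q\in D$, such that $\partial_tu>0$ and $(q-p)\cdot\nabla u<0$ on $[0,T]\times\Sigma$.*

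*Then there are uniformly bounded $0\le v^0_\varepsilon\in C_c^\infty(\Omega)$, with $v^0_\varepsilon\to v^0$ in $L^1$, such that the solutions of (1) with data $(u^0,v^0_\varepsilon)$ satisfy*
$$u_\varepsilon\to u\ \text{ in }L^1((0,T)\times\Omega),\qquad w_\varepsilon\overset{*}{\rightharpoonup}w\qquad\text{as }\varepsilon\to0.$$

Condition (C) says that the fuel stays cold. Condition (P) supplies a pilot light: somewhere, possibly far from the fuel, a hot zone expands. Subject to these conditions, $w$ is arbitrary. This includes the case $u+v^0<0$, where the fuel holds too little energy to heat itself to ignition.

**Corollary 2.** *For every $n\ge2$ and every $\Omega$ there are $T>0$, a smooth $u^0>-1$ with $\nabla u^0\ne0$ everywhere, and $0\le v^0\in C_c^\infty(\Omega)$, $v^0\not\equiv0$, with the following property. For every rate satisfying (A1), every $w$ with*
$$w(0,\cdot)=0,\qquad 0\le\partial_tw\le v^0/T$$
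*arises as in Theorem 1, and $\sup_{(0,T)\times\operatorname{supp}v^0}u<0$.*

*For $w=tv^0/T$, all the fuel burns and (HL) fails. Moreover, peaks are dense: $\liminf_{\varepsilon\to0}\sup_Ou_\varepsilon\ge0$ for every nonempty open $O\subset(0,T)\times\{v^0>0\}$.*

These data satisfy every hypothesis of [MW2, Theorem 5.1] except $n=1$. In one dimension we strengthen that theorem, and we extend it to radial solutions.

**Theorem 3.** *Assume (A1) and (A2). Suppose that $n=1$, or that $\Omega$ is a ball or annulus and the $u_\varepsilon$ are radial. Let $(u,w)$ be a limit.*

(a) *For a.e. $x$, $w(\cdot,x)$ is constant on every open time interval on which $\operatorname{ess\,sup}u(\cdot,x)<0$.*

(b) *If the $u^0_\varepsilon$ are continuous and converge locally uniformly, then (HL) holds.*

Part (b) removes both the $C^1$ convergence and the nondegeneracy assumption. Part (a) also applies after the temperature has touched $0$ and dropped again, where the hysteresis law gives no information.

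**Scope and method.** Theorem 1 uses the freedom, present in [MW1, MW2], to let $v^0_\varepsilon$ depend on $\varepsilon$. On sets of vanishing measure, $v_\varepsilon^0$ exceeds $\max v^0$. We make no claim about (HL) for $\varepsilon$-independent fuel when $n\ge2$.

Section 3 approximates $w$ by ideal explosions of small cubes. Section 4 makes these explosions happen, using fuses of negligible volume. The nested microstructures are in the spirit of iterated laminates in convex integration [MS]. Preheating fuel with its own combustion heat is the "excess enthalpy" idea of [W]. Theorem 3 uses doubling of variables, in the spirit of [AC].

## 2. Preliminaries

In Sections 2–5 we have $n\ge2$ and $u^0_\varepsilon=u^0$. Fix $M>0$ with $\min u^0>-M$.

Let $G(t,\xi)$ be the Gaussian heat kernel and $\Gamma(t,x,y)$ the Neumann heat kernel, both set to $0$ for $t\le0$. The difference $H=\Gamma-G(t,x-y)$ is smooth on $\mathbb R\times\Omega\times\Omega$, since it solves $2\partial_tH=\Delta_xH+\Delta_yH$ there. So for $x,y$ in a fixed compact subset of $\Omega$, we have $H=O(t^k)$ as $t\to0$ for every $k$, and
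$$G(t,x-y)\le C_n(t+|x-y|^2)^{-n/2},\tag{3}$$
$$G,\ \Gamma\ge c_nR^{-n}\quad\text{if }R^2\le t\le4R^2,\ \ |x-y|\le30R,\ \ R\le R_0.\tag{4}$$

For a measure $\mu$ put $\Gamma\mu(t,x)=\int\Gamma(t-s,x,y)\,d\mu(s,y)$, and similarly for $G$ and $H$. We call $t-s$ the *lag*. By Fatou's lemma $\Gamma\mu$ is lower semicontinuous. Let $b>-M$ be the Neumann heat flow of $u^0$. Then (2) means $u=b+\Gamma\mu$, where $\mu=\partial_tw$ and $w$ is extended by zero to $t<0$. We write $\mu|Y$ for the restriction of $\mu$ to $[0,\infty)\times Y$.

Our measures are nonnegative, have bounded mass, and have spatial support in a fixed compact set. We write $\mu_k\to\mu$ if $\int\varphi\,d\mu_k\to\int\varphi\,d\mu$ for all continuous $\varphi$ vanishing for $t\ge T$. This is convergence in
$$\mathbf d(\mu,\mu')=\sum_i2^{-i}\Big|\int\varphi_i\,d(\mu-\mu')\Big|,$$
where $(\varphi_i)$ is dense in the unit ball of such test functions.

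This convergence implies $\Gamma\mu_k\to\Gamma\mu$ in $C^1$, for $t\le T$, on compact sets away from the spatial supports. It also implies convergence in $L^1((0,T)\times\Omega)$. Indeed, lags below $h$ contribute $O(h)$ in $L^1$, and the kernel is continuous and bounded for larger lags.

A *granular set* is a finite union of pairwise disjoint closed cubes and balls in $\Omega$, called its *pieces*. A *granular fuel* $f$ is a positive constant on each piece and zero elsewhere. For each such $f$, fix $f_\varepsilon\in C_c^\infty$ with $0\le f_\varepsilon\le f$ and $f_\varepsilon\to f$ in $L^1$.

An *outcome* of $f$ is a vague limit $\nu$ on $[0,\infty)\times\Omega$, along a sequence $\varepsilon\to0$, of the measures $\nu_\varepsilon=\partial_tw_\varepsilon\,dt\,dx$ for the data $(u^0,f_\varepsilon)$. Its spatial marginal is at most $f\,dx$. Put $u^\nu=b+\Gamma\nu$. We say that *$E$ burns during $I$* if $\nu(I\times E)=\int_Ef$.

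The next lemma is the only place where the reaction rate enters the proof of Theorem 1.

**Lemma 4.** *Let $\nu$ be an outcome of $f$.*

(a) *If $t>0$ and $u^\nu(t,\cdot)>0$ on a Borel set $E$, then $E$ burns during $[0,t]$.*

(b) *Let $Y$ be a union of pieces, and define its touch time by*
$$\tau=\inf\{t\ge0:\ u^\nu(t,x)\ge0\text{ for some }x\in Y\}.$$
*Then $\nu([0,\tau)\times Y)=0$. If $\tau<\infty$, then $u^\nu(\tau,x)\ge0$ for some $x\in Y$.*

*Proof.* (a) By lower semicontinuity, each point of $E$ lies in a ball $B$ with $u^\nu>0$ on $(t-h,t)\times B$ for some $h>0$. Along a subsequence $u_\varepsilon\to u^\nu<\infty$ a.e. By (A1) and Fatou's lemma, $\int_0^tk_\varepsilon(u_\varepsilon)\,ds\to\infty$ a.e. in $B$. Hence $w_\varepsilon(t,\cdot)\to f$ in $L^1(B)$, and (a) follows.

(b) Let $Y'$ be the union of the other pieces. On $[0,\infty)\times Y$, the function $z=b+\Gamma(\nu|Y')$ is continuous and is the locally uniform limit of $b+\Gamma(\nu_\varepsilon|Y')$. Let $\tau'$ be the first time at which $\max_Yz\ge0$.

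If $t<\tau'$, then $z\le-3\eta$ on $[0,t]\times Y$ for some $\eta>0$. As long as $u_\varepsilon\le-\eta$ on $Y$, and up to time $t$, we have on $Y$, for small $\varepsilon$,
$$u_\varepsilon\le-2\eta+t\,\|f\|_\infty\sup_{[-M,-\eta]}k_\varepsilon<-\eta .$$
By continuity this holds on all of $[0,t]\times Y$, so $\nu_\varepsilon([0,t]\times Y)\to0$. Thus $\nu([0,\tau')\times Y)=0$. It follows that $u^\nu=z$ on $Y$ up to and including time $\tau'$, and so $\tau=\tau'$. ∎

## 3. Ideal explosions

A *schedule* $S$ is a finite family of pairwise disjoint closed cubes $K_j$, with values $V_j\in(0,2M]$ and firing times $t_j\in[0,\infty]$. Put
$$f_S=\sum_jV_j\mathbf 1_{K_j},\qquad \mu_S=\sum_{t_j<\infty}V_j\,\delta_{t_j}\otimes\mathbf 1_{K_j}dx .$$
We call $S$ *consistent* with a temperature $z$ on a space-time set $\mathcal R$ if, for some *margin* $m>0$,
$$z\le-m\ \text{ on }\ \mathcal R\setminus\bigcup_j\big((t_j,\infty)\times K_j\big),\qquad z(t_j,\cdot)+V_j\ge m\ \text{ on }K_j\ \text{ if }t_j<\infty.\tag{5}$$
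So each cube has enough fuel to become hot when it is fired, while everything outside the fired cubes stays cold.

Let $Q=(0,1)^n$, $V>0$ and $-M<\kappa<-V/2$. A *$(\kappa,V)$-block* is a schedule in $Q$, with all times finite and $\int f_S=V$, that is consistent with $\kappa+G\mu_S$ on $\mathbb R^{1+n}$. Its *cost* is $\|f_S-V\mathbf 1_Q\|_1$. Let $c(\kappa,V)$ be the infimum of the costs. A block for $\kappa$ is also a block for all nearby $\kappa'$, with half the margin. Hence $c(\cdot,V)$ is upper semicontinuous.

Blocks exist. Choose $V'$ with $\max(V,|\kappa|)<V'<2|\kappa|$, and fire one cube of volume $V/V'$ and value $V'$. Seen from an exterior point, the cube lies in a half-space, so $G\mu_S\le V'/2$ outside the cube. Thus (5) holds. The cost is $2V(1-V/V')$, so
$$c\le2V,\qquad\text{and}\qquad c(\kappa,V)=0\ \text{ if }\kappa\ge-V.\tag{6}$$

A *step target* consists of finitely many disjoint congruent closed cubes $Q_a$, values $v_a>0$, and nondecreasing Lipschitz functions $\chi_a:[0,\infty)\to[0,1]$. We require that $\chi_a(0)=0$ and that $\chi_a$ is constant after some time $T'<T$. Put
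$$v=\sum_av_a\mathbf 1_{Q_a},\qquad\mu=\sum_av_a\chi_a'(t)\mathbf 1_{Q_a}\,dt\,dx.$$
We use step targets in two settings:

1. $z[\mu]=b+\Gamma\mu$ and $\mathcal R=[0,T]\times\overline D$, where $Q_a\subset D\Subset\Omega$.
2. $z[\mu]=\kappa+G\mu$ and $\mathcal R=\mathbb R^{1+n}$, where $\kappa>-M$ and $T$ is any time larger than $T'$.

**Lemma 5.** *Suppose that $z=z[\mu]$ satisfies $\sup_{\mathcal R}z<0$, and $z+v_a/2<0$ on each $[0,T]\times Q_a$. Then there are schedules $S_N$, with cubes in the interiors of the $Q_a$ and times in $(0,T)\cup\{\infty\}$, such that $S_N$ is consistent with $z[\mu_{S_N}]$ on $\mathcal R$, $\mu_{S_N}\to\mu$, and*
$$\limsup_N\|f_{S_N}-v\|_1\le\sum_a\int_0^T\!\!\int_{Q_a}c(z,v_a)\,\chi_a'\,dx\,dt.\tag{7}$$
*If every $\chi_a$ reaches $1$, then all times are finite and $\int f_{S_N}=\int v$.*

*Proof.* The function $z$ is continuous. Its range on $[0,T]\times Q_a$ is a compact interval $I_a\subset(-M,-v_a/2)$. Choose a continuous $\psi_a>c(\cdot,v_a)$ on $I_a$. By compactness there is a finite list of blocks such that, for each $a$ and each $\kappa'\in I_a$, one of them is a $(\kappa',v_a)$-block of cost less than $\psi_a(\kappa')$. The margin can be taken independent of $a$ and $\kappa'$.

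**Construction.** Let $\Lambda>0$ be a Lipschitz constant for all $\chi_a$, and put $\sigma=1/(\Lambda N^n)$. Call the multiples of $\sigma$ *slots*. Choose $\delta\le N^{-2n}$ so that each $Q_a$ divides into cubes of side $N\delta$. Divide each of these into $N^n$ *cells* of side $\delta$, numbered in the same way each time.

A cell of $Q_a$ with number $i$ *starts* at the first slot $s$ with $\chi_a(s)\ge i/N^n$. Since $\chi_a$ rises by at most $N^{-n}$ between consecutive slots, different numbers receive different slots. So for large $N$, cells with the same start are at least $(N-1)\delta$ apart.

In a cell $y+\delta Q$ with start $s$, place the listed block for $\kappa'=z(s,y)$, rescaled to cubes $y+\delta K_j$ and times $s+\delta^2t_j$, with unchanged values. In a cell that never starts, place a concentric cube of side $\delta(1-\delta)$, with value $v_a$ and time $\infty$.

In each cube of side $N\delta$, the fraction of cells started by time $t$ is $\chi_a(t)+O(N^{-n})$. Each block lasts a time $O(\delta^2)=o(\sigma)$. Hence $\mu_{S_N}\to\mu$, and (7) holds with $\psi_a(z)$ in place of $c(z,v_a)$.

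**Consistency.** Given $(t,x)\in\mathcal R$, call a cell *near* if its distance from $x$ is less than $N\delta/3$. Each slot has at most one near cell. Let $B$ be the block in the near cell started in $(t-\sigma,t]$, and put $\mu_B=0$ if there is none. We claim that, uniformly on $\mathcal R$,
$$z[\mu_{S_N}](t,x)=z(t,x)+G\mu_B(t,x)+o(1).\tag{8}$$

Split the kernel by a continuous cutoff into a part with lags at least $h$ and a part with lags at most $2h$. The first part converges uniformly, because $\mu_{S_N}\to\mu$. The second part contributes $O(h)$ for $\mu$, and replacing $\Gamma$ by $G$ in it costs $O(h)$. For $\mu_{S_N}$ it involves at most $2h/\sigma+2$ slots.

Fix one such slot. Its blocks use a bounded number of distinct firing times. For every $R>0$, at most $C(R/(N\delta))^n$ of its cells that are not near lie within distance $R$ of $x$. The kernel $G$ is radially decreasing and has spatial integral at most $1$. By the layer cake formula, these cells contribute at most $C\delta^n(N\delta)^{-n}=CN^{-n}$. Summing over the slots gives $C(h+N^{-n})$.

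The near cells started at or before $t-\sigma$ have lags at least $\sigma/2$. Together they contribute $O(\delta^n\sigma^{-n/2-1})=o(1)$. Only $B$ remains. Letting $N\to\infty$ and then $h\to0$ proves (8).

If $B$ is absent, (8) gives $z[\mu_{S_N}](t,x)\le\sup_{\mathcal R}z+o(1)$. If $B$ is present, then $z(t,x)=\kappa'+o(1)$, where $\kappa'$ is the value used to select $B$. So the inequalities (5) for $B$ transfer to $S_N$ with half the margin. For the second inequality, note that at the firing time of a cube, and for $x$ in that cube, $B$ is the cube's own block.

Finally, let $\psi_a$ decrease to the upper semicontinuous function $c(\cdot,v_a)$, and take a diagonal sequence. ∎

**Lemma 6.** *We have $c(\kappa,V)=0$ whenever $-M<\kappa<-V/2$.*

*Proof.* Let $-M<\kappa\le-V$. Use setting 2 with the single cube $\overline Q$ and the value $V$. Let $\chi$ rise linearly by $1/4$ on each of four intervals $[s_i,s_i+h]$, separated by pauses of length $1/h$.

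Each rise contributes at most $V/4$ to $G\mu$. It contributes only $O(h^{n/2})$ once the following pause has ended. Thus, as $h\to0$,
$$\kappa\le z\le\kappa+V/4+o(1),\qquad z(s_i+sh,x)\to\kappa+sV/4\quad(x\in Q,\ 0<s<1).$$
For small $h$, Lemma 5 applies, and its schedules are $(\kappa,V)$-blocks. By (7), upper semicontinuity and the reverse Fatou lemma,
$$c(\kappa,V)\le\int_0^1c(\kappa+sV/4,\,V)\,ds.\tag{9}$$

Suppose that $c(\kappa,V)=0$ for all admissible $\kappa\ge\kappa_1$, where $\kappa_1\le-V$. By (6) this holds for $\kappa_1=-V$. Let $c^*\le2V$ be the supremum of $c(\kappa,V)$ over admissible $\kappa\ge\kappa_1-V/8$. For $\kappa\in[\kappa_1-V/8,\kappa_1]$, the integrand in (9) is at most $c^*$ and vanishes for $s\ge1/2$. Hence $c^*\le c^*/2$, so $c^*=0$. Finitely many repetitions prove the lemma. ∎

**Proposition 7.** *Assume the hypotheses of Theorem 1, and let $\mu=\partial_tw$. After shrinking $D$ so that $D\Subset\Omega$, there are schedules $S_N$ such that:*

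- *their cubes lie in a fixed compact subset of $D\setminus\Sigma$, and their times lie in $(0,T)\cup\{\infty\}$;*
- *$S_N$ is consistent with $b+\Gamma\mu_{S_N}$ on $[0,T]\times\overline D$;*
- *$f_{S_N}\to v^0$ in $L^1$, and $\mu_{S_N}\to\mu$.*

*Proof.* Choose a connected open $D'\Subset D$ containing $q$ and $\operatorname{supp}v^0$. Freeze $w$ after time $T-3h$, and convolve with a nonnegative product mollifier $\rho_h$ supported in $(h,2h)\times B_h$. The result $w_h$ is smooth and nondecreasing in $t$. It vanishes for $t\le h$, is constant in $t$ for $t\ge T-h$, and is bounded by the spatial mollification $v_h$ of $v^0$. Moreover, $\mu_h=\partial_tw_h\to\mu$ and $G\mu_h\le(G\mu)*\rho_h$.

The function $\beta=b+H\mu+v^0/2$ is continuous. By (C), $\beta+G\mu\le-m$ a.e. on $(0,T)\times D$ for some $m>0$. In particular $\beta\le-m$. So the inequality persists for $t<0$ if we put $\beta(t,\cdot)=\beta(0,\cdot)$ there. Consequently
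$$b+\Gamma\mu_h+v_h/2\le-m+o(1)\quad\text{on }[0,T]\times\overline{D'}.$$

Fix a small $h$. Take the cubes of a grid of mesh $\ell$ whose centres $x_a$ satisfy $v_h(x_a)>0$, and shrink each by the factor $1-\ell$. Put $v_a=v_h(x_a)$ and $\chi_a=w_h(\cdot,x_a)/v_a$. As $\ell\to0$, the fuels of these step targets tend to $v_h$ in $L^1$. Their burning densities are uniformly bounded and tend to $\partial_tw_h$ in $L^1$, so their temperatures converge uniformly.

For small $\ell$, Lemma 5 therefore applies on $D'$. The right side of (7) vanishes by Lemma 6. Take a diagonal sequence and rename $D'$ as $D$. ∎

## 4. Ignition

Fix an open $\Omega'\Subset\Omega$ containing $\overline D\cup\Sigma$. All fuel will lie in $\Omega'$. Let $S=S_N$ be given by Proposition 7, with $N$ large, and put $z=b+\Gamma\mu_S$.

By $C^1$ convergence, $z$ satisfies (P), and $|\nabla z|^2/\partial_tz\le M_1$ on $[0,T]\times\Sigma$ with $M_1$ independent of $N$. Set
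$$A=C_*(M+M_1),$$
where $C_*\ge2$ is a sufficiently large dimensional constant. For $0<t\le T$ define the decreasing family of open sets
$$\mathcal C_t=\Big\{x\in\Omega'\setminus\bigcup_{t_j<t}K_j:\ z(s,x)<0\text{ for }0\le s\le t\Big\}.$$

Let $t_0$ be one of the finite firing times. Let $K$ be the union of the cubes fired at $t_0$, and let $f_0,\mu_0$ be the corresponding parts of $f_S,\mu_S$. Put $z_0=b+\Gamma(\mathbf 1_{t<t_0}\mu_S)$, so that $z_0=z$ for $t\le t_0$.

In the next lemma, $F$ represents fuel reserved for later times and $Y$ represents fuel used earlier.

**Lemma 8.** *Let $F\subset\mathcal C_{t'}$ be granular, for some $t'>t_0$, and let $0<\theta<t_0$. There are $\eta>0$ and a granular fuel $f\le A$, with support $X\subset\mathcal C_{t_0-\theta}\setminus F$ and $\|f-f_0\|_1<\theta$, such that the following holds.*

*Consider any granular fuel bounded by $A$ that equals $f$ on $X$ and whose pieces include those of $X$ and $F$. Let $Y$ be the union of its remaining pieces, and let $\nu$ be an outcome. If*
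$$|b+\Gamma(\nu|Y)-z_0|\le\eta\quad\text{on }[0,T]\times(X\cup F),\tag{10}$$
*then*
$$\mathbf d(\nu|X,\mu_0)<\theta,\qquad|\Gamma(\nu|X)-\Gamma\mu_0|<\theta\quad\text{on }[0,T]\times F.\tag{11}$$

*Proof.* Steps 1 and 2 construct the fuel, and Steps 3–7 analyse an arbitrary outcome. There are two small parameters: $\alpha$ is chosen first and $r$ last. Constants in $O(\cdot)$ are independent of $r$ and $\nu$.

**Step 1: detonators.** By (5), for small $\alpha$ there are $\lambda\in(0,1)$ and $\beta_j<\lambda V_j$ such that
$$z_0>-\beta_j\quad\text{on }[t_0-\alpha,t_0+\alpha]\times K_j,\qquad\text{for each }K_j\subset K.$$
Choose $k\ge1$ with $\lambda^k<\alpha$. For each such cube we construct sets $K_j=E_0\supset E_1\supset\dots\supset E_k$, each a finite union of disjoint closed cubes, and numbers $\alpha=\alpha_0>\dots>\alpha_k>0$.

Given $E_i$ and $\alpha_i$, choose a compact $E_i'\subset\operatorname{int}E_i$ with $|E_i\setminus E_i'|<\alpha_i/2$. Choose $\sigma_i\in(0,\alpha_i)$ so small that
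$$\lambda V_j\int_{E_i}\Gamma(\sigma_i,x,y)\,dy>\beta_j\qquad(x\in E_i').$$
Then choose $\alpha_{i+1}\in(0,\sigma_i)$ so small that the kernel
$$\Gamma_i(x,y)=\min\{\Gamma(s,x,y):\ \sigma_i-\alpha_{i+1}\le s\le\sigma_i\},\qquad x,y\in K_j,$$
satisfies $\lambda V_j\int_{E_i}\Gamma_i(x,y)\,dy>\beta_j+V_j\alpha_{i+1}\max\Gamma_i$ on $E'_i$.

Subdivide $E_i$ finely, and keep in each small cube the concentric cube of volume fraction $\lambda$. This defines $E_{i+1}$. As the mesh tends to zero, $\mathbf 1_{E_{i+1}}\rightharpoonup\lambda\mathbf 1_{E_i}$. So for a fine enough mesh,
$$V_j\int_W\Gamma_i(x,y)\,dy>\beta_j\ \text{ on }E_i'\quad\text{whenever }W\subset E_{i+1},\ |E_{i+1}\setminus W|<\alpha_{i+1}.\tag{12}$$
We also require that the cubes of $E_{i+1}$ have diameter $d\le R_0$ with $8d^2<\alpha_{i+1}$.

The cubes of the final sets $E_k$ are the *detonators*. Their total volume is less than $\alpha|K|$.

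**Step 2: fuses.** Let $\mathcal O$ be the component of $\mathcal C_{t_0}$ containing $q$. Since $n\ge2$, removing finitely many disjoint compact convex subsets does not disconnect a connected open set. Hence $K\subset\mathcal O\setminus F$, and $\mathcal O\setminus F$ is connected.

By (P) there is a unique $p_0\in\Sigma$ with $z(t_0,p_0)=0$, and $(p_0,q]\subset\mathcal O$. Near $p_0$, the set $\mathcal O$ is the negative side of the smooth hypersurface $\{z(t_0,\cdot)=0\}$.

For each detonator $Z$, choose a smooth embedded unit-speed arc $\gamma:[0,l]\to\Omega'$ with the following properties.

- The point $\gamma(0)$ lies on this hypersurface, close to $p_0$. In particular $\partial_tz_0>0$ on $[0,t_0]\times\{\gamma(0)\}$. The positive numbers $g=|\nabla z_0|$ and $\omega=\partial_tz_0$, evaluated at $(t_0,\gamma(0))$, satisfy $g^2/\omega\le2M_1$.
- We have $\gamma((0,l])\subset\mathcal O\setminus F$. Near $0$ the arc is straight, with direction $e=-\nabla z_0(t_0,\gamma(0))/g$.
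- The arc meets $Z$ only at $\gamma(l)$, the centre of a face. Near $l$ it is straight and perpendicular to that face.
- The sets $\gamma\cup Z$ for different detonators are disjoint.

To obtain such arcs, begin with disjoint short normal segments, each ending perpendicularly at the centre of a face of a tiny cube. By the disc theorem of differential topology, a diffeomorphism compactly supported in $\mathcal O\setminus F$ maps the tiny cubes onto the detonators and is a similarity near each of them. Take the images of the segments.

In each $K_j\subset K$, choose finitely many disjoint closed cubes that avoid all arcs and detonators and fill $K_j\setminus E_k$ up to measure less than $\alpha_k/2$. Give them the value $V_j$.

Now let $r$ be small. For each arc choose an integer $L$ with $h=l/L\in[10r,11r]$, and put
$$B_i=\overline B(\gamma(ih),r)\quad(0\le i<L),\qquad B_L=Z.$$
Give these pieces the value $A$, and call their union a *fuse*. This defines $f$ and $X$. For small $r$, the set $X$ is granular and lies in $\mathcal C_{t_0-\theta}\setminus F$. Also $\|f-f_0\|_1\le C\alpha+O(r^{n-1})$, with $C$ depending only on $S$ and $A$. Set
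$$\eta=r^2,\qquad t_-=t_0-\sqrt r,\qquad t_+=t_0+\sqrt r,$$
and let $\nu$ satisfy (10).

**Step 3: nothing burns early.** On the arcs, on $K$ and on $F$, we have $z_0<0$ for $t\le t_0$, except at the points $(t_0,\gamma(0))$. At those points $\partial_tz_0>0$. Hence $z_0\le-c\sqrt r$ on $[0,t_-]\times(X\cup F)$.

By Lemma 4(b), $u^\nu=b+\Gamma(\nu|Y)$ up to the touch time of $X\cup F$. By (10) this touch time exceeds $t_-$. So no fuel in $X\cup F$ burns before $t_-$.

Fix a fuse $\Phi=B_0\cup\dots\cup B_L$, and put $U=G(\nu|\Phi)$. The distance from $\Phi$ to the rest of $X\cup F$ is bounded below independently of $r$. For $t\le t_+$, all sources in $X\cup F$ have lag at most $2\sqrt r$. Therefore
$$u^\nu=z_0+U+O(r^2)\quad\text{on }[0,t_+]\times\Phi.\tag{13}$$
For these times, sources with $|x-y|>r^{1/8}$ contribute only $O(r^2)$ to $U(t,x)$.

**Step 4: the balls burn in order.** Let $\tau_i$ be the touch time of $B_i\cup\dots\cup B_L$. Then $t_-<\tau_0\le\dots\le\tau_L$. We claim:
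$$\text{if }\tau_{i+1}\le t_+,\text{ then }B_i\text{ burns during }[\tau_i,\tau_{i+1}].\tag{14}$$

We use two geometric facts, valid for small $r$. First, $\operatorname{dist}(B_i,B_{i'})\ge c|i-i'|r$, because the arc is embedded and meets $Z$ perpendicularly. Second, for $i'\le i<i''$,
$$y\in B_{i'},\ x'\in B_i,\ x\in B_{i''},\ |x-y|\le r^{1/8}\quad\Longrightarrow\quad|x-y|\ge|x'-y|+r.\tag{15}$$
Indeed, the relevant part of the arc has length $o(1)$. Along it, the distance from $\gamma(i'h)$ increases at rate at least $1/2$. So $|x-y|-|x'-y|\ge h/2-4r\ge r$. If $i''=L$, we also use that $\gamma(l)$ is the point of $Z$ nearest to $\gamma(i'h)$.

Put $t=\tau_{i+1}$. By Lemma 4(b) there is $x\in B_{i''}$, with $i''>i$, such that $u^\nu(t,x)\ge0$. Moreover, all sources contributing to $U(t,\cdot)$ lie in $B_0\cup\dots\cup B_i$. By Lemma 4, it suffices to show that $u^\nu(t,x')>0$ for every $x'\in B_i$. From (15),
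$$U(t,x')\ge U(t,x)-O(r^2).$$

Fix $\rho>0$, independent of $r$, so small that $B(\gamma(0),2\rho)$ meets $\gamma\cup Z$ only in the initial straight segment. We also require $|\nabla z_0+ge|\le g/2$ and $\partial_tz_0\ge\omega/2$ in this ball during $[t_-,t_+]$.

*Case 1: $|x-\gamma(0)|<\rho$.* With $s=(i''-i)h\ge10r$, we have
$$z_0(t,x')-z_0(t,x)\ge g(s-2r)-\tfrac g2(s+2r)\ge2gr.$$
So (13) gives $u^\nu(t,x')\ge2gr-O(r^2)>0$.

*Case 2: $|x-\gamma(0)|\ge\rho$.* Here $z_0(t,x)\le-2m$, with $m>0$ independent of $r$. Thus $U(t,x)\ge2m-O(r^2)$. By (3), sources with lag greater than $\Lambda r^2$ contribute to $U(t,x)$ at most
$$CA\sum_{\ell\ge1}(\Lambda+c^2\ell^2)^{-n/2}.$$
Since $n\ge2$, we can fix $\Lambda$, independently of $r$, so that this is at most $m/2$.

The sources with lag at most $\Lambda r^2$ and $|x-y|\le r^{1/8}$ therefore contribute at least $m$. By (15), their contribution at $x'$ is larger by a factor of at least $e^{1/(4\Lambda)}$. Since such a source exists, (15) also gives $|x-x'|\le2r^{1/8}$. The other sources within distance $r^{1/8}$ of $x$ contribute at least as much at $x'$ as at $x$. Hence
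$$u^\nu(t,x')\ge u^\nu(t,x)+\frac m{4\Lambda}-O(r^{1/8})>0.$$
This proves (14).

**Step 5: the first ball burns quickly.** Put $s_r=13gr/\omega$. On $[t_-,t_0-s_r]\times\Phi$ we have $z_0\le-cr$. On the other hand, $z_0(t_0+s_r,\gamma(h))\ge2gr-O(r^2)$. Since $U\ge0$, and $U=0$ up to time $\tau_0$, (13) gives
$$t_0-s_r\le\tau_0\le\tau_1\le t_0+s_r.$$

For $t_0-s_r\le t<\tau_1$ we have $u^\nu(t,\gamma(h))<0$ and $z_0(t,\gamma(h))\ge-24gr-O(r^2)$. Hence $U(t,\gamma(h))\le25gr$. By (4),
$$\nu([t-2r^2,t-r^2]\times B_0)\le C_n\,g\,r^{n+1}.$$
Summing over time intervals gives, for small $r$,
$$\nu([0,\tau_1-r^2)\times B_0)\le C_n\,g\,r^{n+1}\Big(\frac{2s_r}{r^2}+1\Big)\le C_n'\,\frac{g^2}\omega\,r^n\le\frac12A|B_0|,$$
provided $C_*$ is large. By (14), at least half the fuel of $B_0$ burns in $[\tau_1-r^2,\tau_1]$.

**Step 6: propagation.** For $i<L$, call $B_i$ *fast* if $\tau_{i+1}\le t_0+s_r+ir^2$ and at least half its fuel burns in $[\tau_{i+1}-r^2,\tau_{i+1}]$. By Step 5, $B_0$ is fast. Since $s_r+Lr^2=O(r)$, all these times are below $t_+$.

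If $B_i$ is fast, then by (4) and the choice of $A$,
$$u^\nu(\tau_{i+1}+r^2,\cdot)\ge-M+c_n'A>0\quad\text{on }B(\gamma(ih),25r).\tag{16}$$
If $i+2\le L$, this ball meets $B_{i+2}$, so $\tau_{i+2}\le\tau_{i+1}+r^2$. Then $B_{i+1}$ is fast by (14). By induction $B_{L-1}$ is fast.

By (16) and Lemma 4, $Z\cap B(\gamma(l),r)$ burns during $[\tau_L,\tau_L+r^2]$. Suppose that $Z\cap B(\gamma(l),R)$ burns during $[\tau_L,\tau_L+R^2]$, where $R\le d=\operatorname{diam}Z$. This set has volume at least $c_nR^n$. By (4),
$$u^\nu(\tau_L+4R^2,\cdot)\ge-M+c_n''A>0\quad\text{on }Z\cap B(\gamma(l),2R).$$
So the same statement holds for $2R$. Repeated doubling shows that $Z$ burns during $[\tau_L,\tau_L+4d^2]$. For small $r$, this interval lies in $[t_-,t_-+\alpha_k]$.

**Step 7: the cubes burn.** Fix $K_j\subset K$. We show by descending induction on $i$ that there is a set $W_i\subset E_i\cap\{f\ge V_j\}$, with $|E_i\setminus W_i|<\alpha_i$, that burns during $[t_-,t_-+\alpha_i]$.

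By Step 6 we may take $W_k=E_k$. Given $W_{i+1}$, (10) and (12) give, for $x\in E_i'\cap X$ and small $r$,
$$u^\nu(t_-+\sigma_i,x)\ge z_0(t_-+\sigma_i,x)-r^2+V_j\int_{W_{i+1}}\Gamma_i(x,y)\,dy>0.$$
By Lemma 4(a) and Step 3, we may take $W_i=E_i'\cap\{f\ge V_j\}$.

The case $i=0$ shows that $\nu|X$ is obtained from $\mu_0$ by time displacements of at most $\alpha$, up to two errors. The first is a measure on $K$ of total variation at most $C\alpha$, with $C=C(S,A)$. The second is the measure on the small balls, which has mass $O(r^{n-1})$.

The distance from $K$ to $F$ is positive and independent of $\alpha$. The distance from the small balls to $F$ is bounded below independently of $r$. Choosing first $\alpha$ and then $r$ small therefore gives (11) and $\|f-f_0\|_1<\theta$. ∎

## 5. Proofs of Theorem 1 and Corollary 2

*Proof of Theorem 1.* Fix $S$ as in Section 4, and fix $\theta>0$. Let $s_1<\dots<s_J$ be its distinct finite firing times, and put $s_0=0$. Let $X_{J+1}\subset\mathcal C_T$ be the union of the cubes that are never fired. These keep their values. Let $\eta_{J+1}$ be half the margin in (5).

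For $i=J,J-1,\dots,1$, apply Lemma 8 with $t_0=s_i$, with $F=X_{i+1}\cup\dots\cup X_{J+1}$, and with a tolerance
$$\theta_i<\min\Big\{s_i-s_{i-1},\ \frac\theta J,\ \frac{\eta_{i+1}}J,\dots,\frac{\eta_{J+1}}J\Big\}.$$
This gives a fuel on a set $X_i$ and a number $\eta_i$. The bound $\theta_i<s_i-s_{i-1}$ ensures that the hypothesis on $F$ holds at the next step. Let $f$ be the total fuel. It is granular, $f\le A$, and $\|f-f_S\|_1<\theta$.

Let $\nu$ be any outcome of $f$. We now argue forward in time. For $i=1$, (10) holds because $Y$ is empty and $z_0=b$. If (11) holds for $X_1,\dots,X_{i-1}$, then the sum of their errors is at most $\eta_i$, so (10) holds for $X_i$. Thus (11) holds for all $i\le J$.

The same sum shows that $b+\sum_{i\le J}\Gamma(\nu|X_i)<0$ on $[0,T]\times X_{J+1}$. By Lemma 4(b), no fuel there burns up to time $T$. Hence $\mathbf d(\nu,\mu_S)<\theta$.

Combining this with Proposition 7, we get granular fuels $f^k\le A$, with $f^k\to v^0$ in $L^1$, all of whose outcomes satisfy $\mathbf d(\nu,\mu)<1/k$. By compactness there are $\varepsilon_k\downarrow0$ such that, for $\varepsilon\le\varepsilon_k$, every solution with data $(u^0,f^k_\varepsilon)$ satisfies $\mathbf d(\nu_\varepsilon,\mu)<2/k$. We may also assume $\|f^k_\varepsilon-f^k\|_1<1/k$ for these $\varepsilon$.

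Put $v^0_\varepsilon=f^k_\varepsilon$ for $\varepsilon_{k+1}<\varepsilon\le\varepsilon_k$. Then $v^0_\varepsilon\to v^0$ in $L^1$ and $\partial_tw_\varepsilon\to\mu$. This gives the asserted convergence of $w_\varepsilon$ and, by Section 2, of $u_\varepsilon$. ∎

*Proof of Corollary 2.* Translate so that $0\in\Omega$, and put $u^0=e^{-x_1}-1$. Take $p=-ae_1$ and $q=ae_1$ with $a>0$ small. Let $D\Subset\Omega$ be a small ball about $q$, on whose closure $u^0\le-3m<0$. Choose a nonzero $v^0\in C_c^\infty(D\setminus\Sigma)$ with $0\le v^0\le m$.

For every $w$ as in the statement, $0\le\Gamma\mu\le m$ up to time $T$. For small $T$ we have $b\le-2m$ on $[0,T]\times D$, so (C) holds.

At $t=0$ we have $\partial_tb=e^{-x_1}>0$ and $\partial_1b<0$ on $\Sigma$. As $T\to0$, $\Gamma\mu$ and its first derivatives tend to zero on $[0,T]\times\Sigma$, uniformly in $w$. So (P) holds for small $T$, and Theorem 1 applies.

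Finally, let $w=tv^0/T$. If $u_\varepsilon\le-\eta<0$ on $O$ along a sequence, then $\partial_tw_\varepsilon\to0$ uniformly on $O$ by (A1). This contradicts $\partial_tw=v^0/T>0$. ∎

## 6. One-dimensional and radial solutions

In this section $x$ denotes the one-dimensional or radial variable, and
$$\mathcal L=\partial_x^2+\beta(x)\partial_x,\qquad\beta=0\ \text{ or }\ \beta=(n-1)/x.$$
We work away from the boundary and the origin. By the linear growth of $k_\varepsilon$, the solution is continuous and locally in $W^{2,1}_p$ for $t>0$ and all $p<\infty$. It is continuous up to $t=0$ if $u_\varepsilon^0$ is continuous.

For $\eta>0$ put
$$\zeta=(-2\eta-u_\varepsilon)_+,\qquad\alpha_\varepsilon=A\sup_{[-M,-\eta]}k_\varepsilon .$$
By (A1), $\alpha_\varepsilon\to0$. The next estimate says that a hot point cannot have cold points close by on both sides.

**Lemma 9.** *Let $[x_0-2R,x_0+2R]$ be an interior interval on which $R|\beta|\le1/3$. Let $t_0>0$. Suppose that either $t_0>R^2$, or $u_\varepsilon^0$ is continuous and at most $-2\eta$ on this interval. If $u_\varepsilon(t_0,x_0)\ge-\eta$, then*
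$$\zeta(t_0,x_1)\,\zeta(t_0,x_2)\le M^2\Big(\frac{5\rho}R+\frac{\alpha_\varepsilon R^2}\eta\Big)$$
*whenever $x_0-\rho\le x_1\le x_0\le x_2\le x_0+\rho$ and $\rho\le R/2$.*

*Proof.* Put $s=(x_1+x_2)/2-x_0$, $d=x_2-x_1$ and $t_1=\max(0,t_0-R^2)$. On the cylinder $t_1\le t\le t_0$, $|s|\le R$, $0\le d\le R$, define
$$h=\min\Big\{1,\ \eta^{-1}\big(2\eta+\max_{[x_1,x_2]}u_\varepsilon(t,\cdot)\big)_+\Big\},\qquad F=\zeta(t,x_1)\,\zeta(t,x_2)\,h.$$
Then $F$ is continuous, $0\le F\le M^2$, and $F=0$ when $d=0$.

Near a point where $F>0$, we have $u_\varepsilon<-2\eta$ near both endpoints, while the maximum between them exceeds $-2\eta$. So $h$ depends locally only on $t$. On any time interval where $h<1$, we have $(\partial_t-\mathcal L)u_\varepsilon\le\alpha_\varepsilon$ between the endpoints. The maximum principle then shows that $h$ increases at rate at most $\alpha_\varepsilon/\eta$. Since $h$ is continuous and $h\le1$, it follows that $h-\alpha_\varepsilon t/\eta$ is locally nonincreasing.

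Also $(\partial_t-\mathcal L)\zeta\le0$ where $\zeta>0$. Hence, in the sense of distributions on $\{F>0\}$,
$$(\partial_t-\mathcal L_{x_1}-\mathcal L_{x_2})F\le M^2\alpha_\varepsilon/\eta.$$

Compare $F$ with the nonnegative function
$$\Psi=M^2\Big(\frac{s^2}{R^2}+\frac{2d}R-\frac{d^2}{R^2}+\frac{t_0-t}{R^2}+\frac{\alpha_\varepsilon(t-t_1)}\eta\Big).$$
It satisfies
$$(\partial_t-\mathcal L_{x_1}-\mathcal L_{x_2})\Psi\ge M^2\Big(\frac2{R^2}-\frac{6\sup|\beta|}R+\frac{\alpha_\varepsilon}\eta\Big)\ge\frac{M^2\alpha_\varepsilon}\eta.$$
At each point of the parabolic boundary, either $\Psi\ge M^2$ or $F=0$. The maximum principle gives $F\le\Psi$. At the points in the statement, $h=1$, $|s|\le\rho/2$ and $d\le2\rho$, which gives the estimate. ∎

*Proof of Theorem 3.* Pass to a subsequence such that $u_\varepsilon(\cdot,x)\to u(\cdot,x)$ in $L^1_{\rm loc}([0,\infty))$ for a.e. $x$. Fix rationals $0\le T_1<T_2$ and $m>0$, and put $\eta=m/8$. Let $E$ be the set of those $x$ for which this convergence holds and $u(\cdot,x)\le-m$ a.e. on $(T_1,T_2)$.

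For (a), let $I$ be a compact subinterval of $(T_1,T_2)$. For (b), let $T_1=0$ and $I=[0,T']$ with $T'<T_2$. In case (b), $u$ dominates the heat flow of the continuous function $u^0$. So after removing a null set we have $u^0\le-m$ on $E$.

Let $x_0\in E$ be a density point of $E$. We claim that $u_\varepsilon(\cdot,x_0)<-\eta$ on $I$ for all small $\varepsilon$.

Otherwise, along a subsequence, $u_\varepsilon(t_\varepsilon,x_0)\ge-\eta$ with $t_\varepsilon\in I$ and $t_\varepsilon\to\bar t\in I$. Lemma 9 applies with an $R$ independent of $\varepsilon$. In case (a), take $R^2<\min I$. In case (b), use $u^0(x_0)\le-8\eta$ and the locally uniform convergence.

Choose $\rho\le R/2$ with $5M^2\rho/R<\eta^2/2$. For small $\varepsilon$, the lemma shows that $\zeta(t_\varepsilon,\cdot)\le\eta$ on at least one of the intervals $[x_0-\rho,x_0]$ and $[x_0,x_0+\rho]$. Thus $u_\varepsilon(t_\varepsilon,\cdot)\ge-3\eta$ there. Along a further subsequence it is always the same interval.

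Since $x_0$ is a density point, the interior of this interval contains a point $y\in E$. The function $u_\varepsilon$ is supercaloric and at least $-M$. Therefore $u_\varepsilon(t,y)\ge-4\eta$ for $t_\varepsilon\le t\le t_\varepsilon+c$, with $c>0$ independent of $\varepsilon$. In the limit, $u(\cdot,y)\ge-m/2$ a.e. on $(\bar t,\bar t+c)$. This contradicts $y\in E$ and proves the claim.

Consequently, for a.e. $x_0\in E$ and small $\varepsilon$, the increase of $w_\varepsilon(\cdot,x_0)$ over $I$ is at most $\alpha_\varepsilon|I|$, which tends to $0$. By dominated convergence, $w$ is independent of $t$ on $I\times E$. In case (b) it vanishes there, because $w_\varepsilon(0,\cdot)=0$. A countable union over $T_1,T_2,m$ and $I$ completes the proof. ∎

## References

[AC] B. Andrews, J. Clutterbuck, *Lipschitz bounds for solutions of quasilinear parabolic equations in one space variable*, J. Differential Equations 246 (2009), 4268–4283.

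[CKK] S. Choi, I. C. Kim, Y.-H. Kim, *Existence for the supercooled Stefan problem in general dimensions*, arXiv:2402.17154.

[CKM] R. Chu, I. C. Kim, S. Munoz, *The supercooled Stefan problem: fractal freezing and the fine structure of maximal solutions*, arXiv:2512.10138.

[MS] S. Müller, V. Šverák, *Convex integration for Lipschitz mappings and counterexamples to regularity*, Ann. of Math. 157 (2003), 715–742.

[MW1] R. Monneau, G. S. Weiss, *Self-propagating high temperature synthesis (SHS) in the high activation energy regime*, Acta Math. Univ. Comenianae 76 (2007), 99–109.

[MW2] R. Monneau, G. S. Weiss, *Hidden dynamics and the origin of pulsating waves in Self-propagating High temperature Synthesis*, arXiv:math/0605543. Theorem numbers refer to this text. See also *Pulsating traveling waves in the singular limit of a reaction–diffusion system in solid combustion*, Ann. Inst. H. Poincaré Anal. Non Linéaire 26 (2009), 1207–1222.

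[W] F. J. Weinberg, *Combustion temperatures: the future?*, Nature 233 (1971), 239–241.
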